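\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\parskip=3pt

\title{\large\bf Separability criteria beyond the trace norm from the correlation tensor moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Criteria that use only the moments of a correlation tensor have so far been derived from a bound on its trace norm, and so they cannot detect more than that bound does. We give two sets of criteria that use the same data, together with the local dimensions, and pass this limit. The first strengthens the realignment criterion in $d\otimes d$ for every $d\geq3$. For large $d$ it lowers the threshold from $1$ to as little as $1/2$, and it is asymptotically tight. The second strengthens de Vicente's criterion for every $d\geq4$, already with two moments. For $d\leq3$ we prove that no such strengthening of de Vicente's criterion exists. This answers a question of Wyderka and Ketterer. Both sets detect PPT entangled states that the enhanced realignment criterion misses, and both extend to multipartite states.
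\end{abstract}

\section{Introduction}

Entanglement underlies much of quantum communication and computation, and certifying it is a basic task in theory and in the laboratory \cite{guhne}. Next to the positive partial transposition (PPT) test \cite{PPT}, the most used tests bound the trace norm of a matrix of correlations. They include the realignment criterion \cite{chen,rudolph}, de Vicente's criterion \cite{dv} and their weighted versions \cite{li,ssc}. All of these follow from the enhanced realignment criterion \cite{zzzg,ssc2}.

Polynomial invariants are easier to measure than a trace norm. After the work on moments of the partial transpose \cite{elben,yu}, Huang and Jing \cite{hj} proposed H\"older and Hankel inequalities for the moments of the correlation tensor, that is, the power sums of its singular values. Related inequalities hold for realigned matrices \cite{zjf,note}. The best consequence of de Vicente's criterion for the second and fourth moments was found in \cite{imai,wk}. Recently Mallick, Gulati and Nechita \cite{mgn} characterized the best dimension-free consequence of the realignment criterion, and of its enhanced form, for any number of even moments. In each of these works on correlation matrices the moments serve to estimate a trace norm, so the resulting test is at most as strong as its parent criterion.

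It is then natural to ask whether the singular values reveal more entanglement than their sum does. For the realigned matrix, Lupo, Aniello and Scardicchio \cite{las} proposed to use bounds on the elementary symmetric polynomials, but Li, Poon and Sze \cite{lps} showed that this gives nothing new when the local dimensions are equal. For the correlation tensor, Wyderka and Ketterer \cite{wk} constructed separable states on much of the boundary given by de Vicente's criterion, and left open whether it can be improved at all.

In this paper we show that both criteria can be improved. Theorem \ref{thm1} treats the realigned matrix, where the gain reaches a factor of two. Theorems \ref{thm2} and \ref{thm3} treat the correlation tensor and sharpen the moment inequalities of \cite{hj,imai,wk}. Theorem \ref{thm4} shows that in $d\otimes d$ de Vicente's criterion is the best use of the singular values if and only if $d\leq3$. We then turn to multipartite states and to examples.

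\section{Separability criteria for bipartite states}

Let $\rho$ be a state on $\cH_{d_1}\otimes\cH_{d_2}$, $2\leq d_1\leq d_2$, with reduced states $\rho_1,\rho_2$. We regard the Hermitian matrices as a Euclidean space with $\langle X,Y\rangle=\Tr XY$ and norm $\|\cdot\|_2$. For linear maps between such spaces, $\tr$ is the trace, $\|\cdot\|_1$ is the trace norm, and $|X)(Y|$ is the map $Z\mapsto\langle Y,Z\rangle X$. Let $\Pi$ be the orthogonal projection onto the traceless matrices.

\begin{defi}
The canonical correlation tensor $R$ and the correlation tensor $T$ of $\rho$ are given by
\[
\langle X,RY\rangle=\Tr\rho(X\otimes Y),\qquad T=\gamma^{-1}\Pi R\Pi,\qquad \gamma=\sqrt{(1-1/d_1)(1-1/d_2)},
\]
where $T$ acts between the traceless subspaces. Their singular values are $s_1\geq\dots\geq s_{d_1^2}$ and $\sigma_1\geq\dots\geq\sigma_{d_1^2-1}$, and their moments are
\[
b_k=\sum_i s_i^k,\qquad a_k=\sum_i\sigma_i^k .
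\]
\end{defi}

The $s_i$ are the singular values of the realigned density matrix. The realignment criterion says that separable states have $b_1\leq1$, and de Vicente's criterion says that they have $a_1\leq1$. The enhanced realignment criterion \cite{zzzg} reads
\begin{equation}\label{enh}
\big\|R-|\rho_1)(\rho_2|\big\|_1\leq\sqrt{(1-\Tr\rho_1^2)(1-\Tr\rho_2^2)} .
\end{equation}
Let $\Lambda_x$ multiply the identity by $x\geq 0$ and fix the traceless matrices. The map in (\ref{enh}) is unchanged by $\Lambda_x$ on either side. So by the triangle and Cauchy--Schwarz inequalities, a state satisfying (\ref{enh}) also satisfies all the weighted criteria \cite{ssc,ssc2}
\begin{equation}\label{xy}
\|\Lambda_xR\Lambda_y\|_1\leq\sqrt{\big(1-\tfrac{1-x^2}{d_1}\big)\big(1-\tfrac{1-y^2}{d_2}\big)} .
\end{equation}

Up to constant factors, the two tensors of \cite{hj} correspond to $x=y=0$ and to $x^2=2/d_1$, $y^2=2/d_2$. We use $x=y=1$ for the canonical tensor, as in \cite{ssc}. The first inequality of \cite[Theorem 1]{hj} becomes
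\begin{equation}\label{old}
a_2^2\leq a_3 .
\end{equation}
This inequality, its canonical analogue and the Hankel conditions $\widehat{B_l}\geq0$ of \cite{hj} are consequences of (\ref{xy}).\footnote{We leave aside the conditions $\widehat{H_k}\geq0$ of \cite{hj}, since $\widehat{H_1}(\mathbf a)$ has negative determinant for the maximally mixed state.} Our first criterion is not.

\begin{thm}\label{thm1}
Let $\rho$ be separable and let $\kappa$ satisfy $s_2\leq\kappa\leq s_1/d_2$. Put
\[
\delta=s_1-\kappa,\qquad
\Gamma=\sqrt{\frac{(s_1-d_1\kappa)(s_1-d_2\kappa)(1-\sqrt{d_1d_2}\,\kappa)}{\delta}}-\delta .
\]
Then for every $t\in[0,1]$,
\begin{equation}\label{main1}
b_1\leq1-2t\Gamma+\kappa\Big[t^2+(d_1+d_2-2)\big(1-\sqrt{1-t}\big)^2\Big].
\end{equation}
\end{thm}

\textbf{Proof} Since $0<s_1\leq\|\rho\|_2\leq1$, we have $\delta>0$ and the three factors under the root are nonnegative. We apply the realignment criterion after a local filter, which is a known device \cite{gittsovich,hertz}. The point is to choose a filter whose effect can be bounded by the singular values alone.

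\emph{Step 1: the filter.} For Hermitian $X,Y$ we have $X\otimes Y\leq|X|\otimes|Y|$, and taking absolute values preserves $\|\cdot\|_2$. Hence the maximum of $\langle X,RY\rangle$ over unit vectors is attained at positive semidefinite matrices $G,G'$, as in Perron--Frobenius theory \cite{ehk}. They satisfy $RG'=s_1G$ and $R^{\mathsf T}G=s_1G'$, and their eigenvalues lie in $[0,1]$. Put $\alpha=\Tr G$ and $\alpha'=\Tr G'$. The map $R-\delta|G)(G'|$ has operator norm $\kappa$, so
\begin{equation}\label{alpha}
1=\langle I,RI\rangle\leq\delta\alpha\alpha'+\sqrt{d_1d_2}\,\kappa .
\end{equation}
Let $F_1=I-tG$, $F_2=I-tG'$ and $D_j(X)=F_j^{1/2}XF_j^{1/2}$. Write $\rho=\sum_lp_l\,\pi_l\otimes\pi_l'$ with pure states $\pi_l,\pi'_l$. Then $R=\sum_lp_l|\pi_l)(\pi'_l|$. Since $D_j$ is symmetric and $\|D_j\pi\|_2=\Tr F_j\pi$ for pure $\pi$,
\begin{equation}\label{upper}
\|D_1RD_2\|_1\leq\Tr\rho(F_1\otimes F_2)=1-ts_1(\alpha+\alpha')+t^2s_1 .
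\end{equation}

\emph{Step 2: the size of $1-D_j$.} Let $g_j$ be the eigenvalues of $G$. Those of $D_1$ are $\sqrt{(1-tg_j)(1-tg_k)}$ for $1\leq j,k\leq d_1$, so $1-t\leq D_1\leq1$. Put $\nu=1-\sqrt{1-t}$ and $\nu_j=1-\sqrt{1-tg_j}$. By convexity $0\leq\nu_j\leq\nu g_j$, so $\sum_j\nu_j^2\leq\nu^2$. Now
\[
1-\sqrt{(1-tg_j)(1-tg_k)}=\tfrac t2(g_j+g_k)+\tfrac12(\nu_j-\nu_k)^2
\]
and $\frac12\sum_{j,k}(\nu_j-\nu_k)^2\leq(d_1-1)\sum_j\nu_j^2$. The same argument applies to $D_2$. Thus the numbers $\ell_j=\tr(1-D_j)$ satisfy
\begin{equation}\label{loss}
\ell_1+\ell_2\leq t(d_1\alpha+d_2\alpha')+(d_1+d_2-2)\nu^2 .
\end{equation}

\emph{Step 3: a lower bound.} For a real matrix $M$ with singular values $s_i(M)$, let $N(M)=\sum_i\min(s_i(M),\kappa)$. If $D$ is symmetric, $1-t\leq D\leq1$ and $\ell=\tr(1-D)$, then
\begin{equation}\label{two}
\|DM\|_1\geq(1-t)\|M\|_1+tN(M)-\kappa\ell,\qquad N(DM)\geq N(M)-\kappa\ell .
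\end{equation}
To see this, replace $M$ by $P=(MM^{\mathsf T})^{1/2}$, which changes none of the terms, and let $P_\kappa=\min(P,\kappa)$. Then $\tr DP_\kappa\geq N(M)-\kappa\ell$ and $\tr D(P-P_\kappa)\geq(1-t)(\|M\|_1-N(M))$. Adding these and using $\|DP\|_1\geq\tr DP$ gives the first inequality. Since $DP_\kappa^2D\leq DP^2D$, we have $s_i(DP_\kappa)\leq\min(s_i(DP),\kappa)$. So $N(DP)\geq\|DP_\kappa\|_1\geq\tr DP_\kappa$, which gives the second.

By transposition, (\ref{two}) also holds for multiplication on the right. Apply it first to $D_1$ and then to $D_2$, and use $N(R)=b_1-\delta$. This yields
\begin{equation}\label{lower}
\|D_1RD_2\|_1\geq b_1-(2t-t^2)\delta-\kappa(\ell_1+\ell_2).
\end{equation}

\emph{Step 4: conclusion.} Combining (\ref{upper}), (\ref{loss}) and (\ref{lower}), we get
\[
b_1\leq1+2t\delta-t\big[(s_1-d_1\kappa)\alpha+(s_1-d_2\kappa)\alpha'\big]+\kappa\big[t^2+(d_1+d_2-2)\nu^2\big].
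\]
By the arithmetic--geometric mean inequality and (\ref{alpha}), the first bracket is at least $2(\Gamma+\delta)$. $\Box$

At $t=0$, (\ref{main1}) is the realignment criterion. The last term is $O(t^2)$, so the threshold drops below $1$ whenever $\Gamma>0$. If $d_2\kappa\to0$ at fixed $s_1$, the case $t=1$ tends to
\begin{equation}\label{limit}
b_1\leq s_1+(1-\sqrt{s_1})^2 ,
\end{equation}
whose right side is $1/2$ at $s_1=1/4$. Example \ref{ex1} shows that (\ref{limit}) is tight for every $s_1\in(0,1)$.

The dependence on the dimensions cannot be removed, which is consistent with the dimension-free optimality in \cite{mgn}. Indeed, if each party holding $\sum_ip_i|ii\rangle\langle ii|$ adds an ancilla in a state $\omega$, the singular values become $p_i\Tr\omega^2$. So every spectrum with $0<b_1\leq1$ belongs to a separable state in some dimension.

We now turn to $T$. In the rest of this section,
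\[
d=d_1,\qquad n=d^2-1,\qquad\text{and, for }d\geq4,\qquad c_d=\frac{(d-1)(d+2)}{2(d-2)}+\frac{4(d-1)}{d-3}.
\]
The Bloch vector of a pure state $\pi$ on $\cH_d$ is the traceless unit vector $u=\sqrt{d/(d-1)}\,(\pi-I/d)$. A separable state has $T=\E\,|u)(v|$, where $\E$ averages over the Bloch vectors $u,v$ of a decomposition into pure product states.

\begin{thm}\label{thm2}
Let $d\geq4$ and let $\rho$ be separable. Then $\epsilon:=1-a_1\geq0$, and for every $\theta\geq\sigma_n$,
\begin{equation}\label{main2}
\theta-\sigma_n\leq\sqrt{\sigma_n}+\Big(c_d\sum_{i<n}(\sigma_i-\theta)^2\Big)^{1/2}+\sqrt{2\epsilon}\,\big(1+\sqrt{c_d\sigma_1}+\sqrt{2c_d\epsilon}\,\big).
\end{equation}
\end{thm}

\textbf{Proof} Let $H$ be a traceless Hermitian $d\times d$ matrix with $\Tr H^2=1$ and $\Tr H^3\geq0$. In Steps 1--3 we construct a symmetric map $Z$ on the traceless matrices such that
\begin{equation}\label{Z}
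\langle u,Zu\rangle=\langle H,u\rangle\ \text{ for all Bloch vectors }u\text{ of pure states},\qquad\langle H,ZH\rangle\geq1,\qquad\tr Z^2\leq c_d .
\end{equation}
Averaging the first identity over all pure states shows that $\tr Z=0$. We work in an eigenbasis of $H$, with eigenvalues $h_j$ and power sums $m_k=\sum_jh_j^k$.

\emph{Step 1: two quadratic forms.} Let $L(X)=\frac12\Pi(HX+XH)$ for traceless $X$. From $\pi^2=\pi$ we get
\[
\langle u,Lu\rangle=\Tr Hu^2=\beta\langle H,u\rangle,\qquad\beta=\frac{d-2}{\sqrt{d(d-1)}} .
\]
On all Hermitian matrices, $X\mapsto\frac12(HX+XH)$ has the eigenvalues $(h_j+h_k)/2$ and sends $I/\sqrt d$ to $H/\sqrt d$. Hence $\tr L^2=d/2-2/d$, and $\beta^{-2}\tr L^2$ is the first term of $c_d$.

Next, for $j\neq k$ put
\[
w_{jk}=h_jh_k+\frac{h_j^2+h_k^2}{d-2}-\frac1{(d-1)(d-2)} .
\]
These have the form of the Weyl curvature components of a hypersurface with principal curvatures $h_j$. They satisfy $\sum_{k\neq j}w_{jk}=0$ for each $j$. Define a symmetric map $W$ by
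\[
\langle X,WX\rangle=\sum_{j<k}w_{jk}\big(X_{jj}X_{kk}-|X_{jk}|^2\big).
\]
This form vanishes on rank-one matrices, and the zero row sums give $WI=0$. So $\langle u,Wu\rangle=0$. On diagonal matrices $W$ has off-diagonal entries $w_{jk}/2$ and zero diagonal. On the plane of the entry $X_{jk}$ it is multiplication by $-w_{jk}/2$. Using the row sums again, we find $\tr LW=-\frac12\sum_{j<k}w_{jk}(h_j+h_k)=0$ and
\begin{equation}\label{w}
w:=\tr W^2=\sum_{j<k}w_{jk}^2=\sum_{j<k}w_{jk}h_jh_k=\langle H,WH\rangle=\frac{d^2-3d+3}{2(d-1)(d-2)}-\frac{d\,m_4}{2(d-2)} .
\end{equation}

\emph{Step 2: a lower bound on $w$.} We use the inequality between skewness and kurtosis of Sharma and Bhandari \cite{sb},
\begin{equation}\label{kurt}
m_4\leq\frac12+\frac{d-3}{2(d-2)}\,m_3^2 ,
\end{equation}
and include its short proof. Let $\binom dkE_k$ be the elementary symmetric polynomials of the $h_j$. For $k=1,\dots,4$ they equal $0$, $-\frac12$, $\frac{m_3}3$ and $\frac18-\frac{m_4}4$. Differentiating $\prod_j(x-h_j)$ a total of $d-4$ times shows that $x^4+6E_2x^2-4E_3x+E_4$ has only real roots. The same is then true of the derivative of the reversed polynomial, $4y(3E_2-3E_3y+E_4y^2)$. Hence $4E_2E_4\leq3E_3^2$, which is (\ref{kurt}). With $r=m_3/\beta\geq0$, (\ref{w}) and (\ref{kurt}) give
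\[
w\geq\frac{d-3}{4(d-1)}(1-r^2).
\]

\emph{Step 3: the map $Z$.} Note that $\langle H,LH\rangle=\beta r$. If $r\geq1$, take $Z=L/\beta$. Otherwise $w>0$, and we take $Z=L/\beta+(1-r)W/w$. Then $\langle H,ZH\rangle=1$ and
\[
\tr Z^2-\beta^{-2}\tr L^2=\frac{(1-r)^2}{w}\leq\frac{4(d-1)}{d-3}.
\]
This proves (\ref{Z}).

\emph{Step 4: application to $T$.} Let $x,y\in\mathbb R^n$ be the coordinates of $u$ and $v$ along the left and right singular vectors of $T$, and let $\Sigma=\diag(\sigma_i)$. Then $|x|=1$, $|y|\leq1$ and $\E\,xy^{\mathsf T}=\Sigma$. Consequently $0\leq\E|x-y|^2\leq2\epsilon$. For a unit vector $\xi$, put $\mu^2=\E\langle\xi,x\rangle^2$ with $\mu\geq0$. Then
\[
\mu^2=\langle\xi,\Sigma\xi\rangle+\E\langle\xi,x\rangle\langle\xi,x-y\rangle\leq\langle\xi,\Sigma\xi\rangle+\mu\sqrt{2\epsilon},
\]
and therefore
\begin{equation}\label{dir}
\big(\E\langle\xi,x\rangle^2\big)^{1/2}\leq\langle\xi,\Sigma\xi\rangle^{1/2}+\sqrt{2\epsilon}.
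\end{equation}
Let $H$ be the $n$th left singular vector, with the sign that makes $\Tr H^3\geq0$, and write $Z$ in the basis of left singular vectors. Since $\tr Z=0$ and $Z_{nn}\geq1$,
\[
\tr Z\Sigma=\sum_iZ_{ii}(\sigma_i-\theta)\leq-(\theta-\sigma_n)+\Big(c_d\sum_{i<n}(\sigma_i-\theta)^2\Big)^{1/2}.
\]
By (\ref{dir}) we have $|\E\langle H,u\rangle|\leq\sqrt{\sigma_n}+\sqrt{2\epsilon}$ and $\E|Zx|^2\leq c_d(\sqrt{\sigma_1}+\sqrt{2\epsilon})^2$. Hence
\[
\tr Z\Sigma=\E\langle H,u\rangle-\E\langle Zx,x-y\rangle\geq-\sqrt{\sigma_n}-\sqrt{2\epsilon}-\sqrt{2c_d\epsilon}\,\big(\sqrt{\sigma_1}+\sqrt{2\epsilon}\big).
\]
The two bounds on $\tr Z\Sigma$ give (\ref{main2}). $\Box$

Two moments are enough to see the improvement.

\begin{thm}\label{thm3}
Let $d\geq4$ and $\theta=1/(d^2-2)$. Every separable state satisfies
\begin{align}
a_3&\geq a_2^2+\max\Big\{0,\ \frac{\theta^4}{16}-(a_2-\theta)^2\Big\},\label{m3}\\
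a_4&\geq3\theta^2a_2-2\theta^3+\frac{\theta^5}8 .\label{m4}
\end{align}
\end{thm}

\textbf{Proof} Put $z_i=\sigma_i/\theta$ and
\[
V=a_3-2\theta a_2+\theta^2=\theta^2\epsilon+\theta^3\sum_iz_i(z_i-1)^2 .
\]
It suffices to show $V\geq\theta^4/16$. Together with $a_2^2\leq a_1a_3\leq a_3$ this gives (\ref{m3}). It gives (\ref{m4}) because $a_4-3\theta^2a_2+2\theta^3=2\theta V+\sum_i\sigma_i^2(\sigma_i-\theta)^2$.

Suppose that $V<\theta^4/16$. Then $\epsilon/\theta+\sum_iz_i(z_i-1)^2<\theta/16\leq1/224$, so each $z_i$ lies in $[0,0.005)$ or in $(0.93,1.07)$. Those in the first interval have sum below $0.005$. Let $k$ be the number in the second. Since $\sum_iz_i=n-1-\epsilon/\theta$ and $n\theta\leq15/14$, the Cauchy--Schwarz inequality gives
\[
|k-(n-1)|\leq0.005+0.005+\Big(\frac{n\theta}{16\cdot0.93}\Big)^{1/2}<1 .
\]
So only $z_n$ lies in the first interval. Define $\eta_0,\eta_1,\eta_2\geq0$ by
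\[
\epsilon=\theta^2\eta_0^2,\qquad z_n(z_n-1)^2=\theta\eta_1^2,\qquad\sum_{i<n}z_i(z_i-1)^2=\theta\eta_2^2 ,
\]
so that $\eta_0^2+\eta_1^2+\eta_2^2<1/16$. From $c_d=\frac{d+11}2+\frac2{d-2}+\frac8{d-3}$ we see that $c_d\theta$ decreases with $d$. Hence $c_d\theta\leq33/28$, $\sqrt{c_d\sigma_1}\leq1.13$ and $\sqrt{2c_d\epsilon}\leq0.11$. Dividing (\ref{main2}) by $\theta$ now gives
\[
0.995\leq1.01\,\eta_1+1.13\,\eta_2+3.2\,\eta_0\leq\tfrac14\sqrt{1.01^2+1.13^2+3.2^2}<0.89 ,
\]
a contradiction. $\Box$

At $a_2=\theta$, the best bounds that follow from de Vicente's criterion are $a_3\geq\theta^2$ and $a_4\geq\theta^3$ \cite{hj,imai,wk}. Theorem \ref{thm3} raises both. The gain is small, but the order of the bound $V\geq\theta^4/16$ is optimal in $d\otimes d$: the uniform average of $\pi\otimes\pi$ over pure states has $\sigma_i=1/n$ and $V=\theta^2/n^2<\theta^4$. For equal dimensions the restriction $d\geq4$ is also necessary.

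\begin{thm}\label{thm4}
(i) If $d_1=2$, or if $d_1=d_2=3$, then every sequence $\sigma_1\geq\dots\geq\sigma_n\geq0$ with sum at most $1$ is the sequence of singular values of $T$ for a separable state.

(ii) If $4\leq d_1\leq d_2$, there are states with $a_1<1$ that violate (\ref{m3}) and (\ref{m4}).
\end{thm}

\textbf{Proof} (i) Two pure states on $\cH_d$ have orthogonal Bloch vectors exactly when $\Tr\pi\pi'=1/d$. Three states with this property for each pair exist in every dimension. For $d=2$ take eigenstates of the three Pauli matrices, and for $d\geq3$ take unit vectors with mutual inner products $d^{-1/2}$. If $d_1=2$, choose such triples on both sides. The state $\sum_i\sigma_i\,\pi_i\otimes\pi_i'+(1-\sum_i\sigma_i)I/(d_1d_2)$ has the required singular values.

If $d_1=d_2=3$, take four mutually unbiased bases \cite{wf}. Their Bloch vectors form equilateral triangles in four mutually orthogonal planes. For the $l$th basis, give each of the three states $\pi\otimes\pi$ the weight $\frac23\sigma_{2l}$, and give one of them the extra weight $\sigma_{2l-1}-\sigma_{2l}$. On the $l$th plane $T$ then has the eigenvalues $\sigma_{2l-1}$ and $\sigma_{2l}$, and the weight used is their sum. Put the remaining weight on $I/9$.

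(ii) Let $G_1,\dots,G_n$ be an orthonormal basis of the traceless Hermitian $d\times d$ matrices with $G_n=\diag(1,-1,0,\dots,0)/\sqrt2$. On $\cH_d\otimes\cH_d\subseteq\cH_{d_1}\otimes\cH_{d_2}$ put
\[
\rho=\frac{I}{d^2}+\gamma\theta\sum_{i<n}G_i\otimes G_i^{\mathsf T},\qquad\theta=\frac1{d^2-2}.
\]
We have $\sum_{i\leq n}G_i\otimes G_i^{\mathsf T}=d\Phi-I/d$, where $\Phi$ is the projector onto $\sum_j|jj\rangle/\sqrt d$. So the eigenvalues of $\rho$ on $\cH_d\otimes\cH_d$ are at least $d^{-2}-\theta(1/d+1/2)$, which is positive for $d\geq4$. The singular values of $T$ are $(\theta,\dots,\theta,0)$. Thus $a_k=\theta^{k-1}$ and both inequalities fail. They still fail after a little white noise is added, and then $a_1<1$. $\Box$

The boundary studied in \cite{wk} has a corner for each spectrum with $K$ singular values equal to $1/K$. Whether separable states reach these corners was left open there for $K=5,7$ when $d=3$, and for $K=10,11,13,14$ when $d=4$. Theorem \ref{thm4} gives the first two, and Theorem \ref{thm3} excludes $K=14$. For $K=3l+i$ with $(l,i)=(3,1),(3,2),(4,1)$, use five mutually unbiased bases of $\cH_4$. Give $\pi\otimes\pi$ the weight $3/(4K)$ for each vector of $l$ bases, and the weight $1/K$ for one vector from each of $i$ further bases. Then $KT$ is a projector of rank $K$.

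\section{Separability criteria for multipartite states}

Let $\rho$ be a state on $\cH_{d_1}\otimes\dots\otimes\cH_{d_m}$, where the dimensions are now in any order. It is fully separable if it is a mixture of products of $m$ pure states.

\begin{defi}
For a nonempty proper subset $S$ of the parties, $\mathcal R_S$ is the canonical correlation tensor of $\rho$ across the cut $S|\bar S$. The full correlation tensor is the multilinear form
\[
\mathcal T(X_1,\dots,X_m)=\prod_{j=1}^m(1-1/d_j)^{-1/2}\ \Tr\rho(X_1\otimes\dots\otimes X_m)
\]
on traceless Hermitian matrices. Its unfolding $\mathcal T_k$ is its matrix in orthonormal bases, with the $k$th index labelling the rows and the others labelling the columns.
\end{defi}

Fully separable states satisfy $\|\mathcal T_k\|_1\leq1$ \cite{hassan}, and the multipartite form of (\ref{old}) in \cite{hj} is derived from this bound. The stronger criteria carry over as well.

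\begin{thm}\label{thm5}
Let $\rho$ be fully separable.

(i) For every $S$, Theorem \ref{thm1} holds for $\mathcal R_S$, with $d_1,d_2$ replaced by the smaller and the larger of the dimensions of $S$ and $\bar S$.

(ii) For every $k$ with $d_k\geq4$, the inequalities (\ref{main2}), (\ref{m3}) and (\ref{m4}) hold with $d=d_k$ for the singular values of $\mathcal T_k$, padded with zeros to length $d_k^2-1$.
\end{thm}

\textbf{Proof} Part (i) holds because $\rho$ is separable across every cut. For (ii), we have $\mathcal T_k=\E\,|u_k)(v|$ with $v=\bigotimes_{j\neq k}u_j$, and we append zero columns if needed. The proofs of Theorems \ref{thm2} and \ref{thm3} use nothing about $v$ except that it is a unit vector. $\Box$

Part (ii) is strictly stronger than the bound of \cite{hassan}. To see this, add parties in pure states to a state from Theorem \ref{thm4}(ii). The first two unfoldings keep the nonzero singular values of $T$, and the others have trace norm $\sqrt{a_2}<1$.

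\section{Efficiency of the criteria}

Each example below contains entangled states that satisfy (\ref{enh}) and are detected by our criteria. These states pass all the tests (\ref{xy}). They therefore also pass every moment test derived from (\ref{enh}) or (\ref{xy}), such as those of \cite{hj,imai,wk} and the realignment hierarchies of \cite{mgn}, however many moments are used.

\begin{exam}\label{ex1}
Let $d\geq3$, $0<p<1$ and $1/d\leq\omega_0<1$. On $\cH_d\otimes\cH_d$ consider a maximally entangled state with biased local noise,
\[
\rho=p\,\Phi+(1-p)\,\omega\otimes\omega,\qquad\omega=\diag\Big(\omega_0,\frac{1-\omega_0}{d-1},\dots,\frac{1-\omega_0}{d-1}\Big).
\]
Put $q=\|\omega\|_2\geq\omega_0$ and $\eta=p/(d(1-p))$. Up to composition with the transposition, which is orthogonal and fixes $I$ and $\omega$, we have $R=\frac pd\,\mathrm{id}+(1-p)|\omega)(\omega|$ and
\[
R-|\rho_1)(\rho_2|=\tfrac pd\,\Pi+p(1-p)\,|\omega-I/d)(\omega-I/d|\geq0 .
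\]
Hence $s_1=p/d+(1-p)q^2$, all other $s_i$ equal $p/d$, and the left side of (\ref{enh}) is $b_1-\Tr\rho_1^2$. So (\ref{enh}) is violated exactly when $b_1>1$, that is, when
\begin{equation}\label{e1}
\eta\,d(d-1)>1-q^2 .
\end{equation}

Suppose that $b_1\leq1$. Then $z:=\eta(d-1)/q^2\leq1$, so Theorem \ref{thm1} applies with $\kappa=p/d$. When $b_1=1$ we find $\Gamma=\delta\big[(1-z)\sqrt{1+dz}-1\big]$. This is positive for small $z>0$, that is, for $q$ close to $1$. By continuity, for every $d\geq3$ Theorem \ref{thm1} detects states of this family with $b_1<1$.

With $t=1$, (\ref{main1}) is violated when
\begin{equation}\label{e2}
\eta\,\big[d^2-3d+1-2(d-1)/q\big]>(1-q)^2 .
\end{equation}
For a converse, recall that $|\phi\rangle\langle\phi|+I$ is separable if the two largest Schmidt coefficients of the unnormalized vector $\phi$ have product at most $1$ \cite{vt}. The filter $\omega^{-1/2}\otimes\omega^{-1/2}$ brings $\rho/(1-p)$ to this form with $\phi=\sqrt\eta\sum_j\omega_{jj}^{-1}|jj\rangle$. So $\rho$ is separable when
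\begin{equation}\label{e3}
\eta\,(d-1)^2\leq(1-q)^2 .
\end{equation}
At fixed $q$, the thresholds (\ref{e2}) and (\ref{e3}) agree up to a factor $1+O(1/d)$. Thus Theorem \ref{thm1} is asymptotically exact on this family, and (\ref{limit}) is tight. The threshold (\ref{e1}) is asymptotically too large by the factor $(1+q)/(1-q)$, which is unbounded as $q\to1$.

For instance, let $q=1/2$. For $d=10$, (\ref{e1}) needs $\eta>1/120>0.0083$, while (\ref{main1}) with $t=8/9$ needs only $\eta\geq0.0063$. For $d=100$, the thresholds (\ref{e1}), (\ref{e2}) and (\ref{e3}) are $1/13200$, $1/37220$ and $1/39204$.

The three moments $b_2,b_4,b_6$ suffice for these conclusions. Suppose another state on the same space shares them, and let $y_i$ be its squared singular values. The largest of $d^2$ numbers exceeds their mean by at most $\sqrt{d^2-1}$ standard deviations \cite{sam}, which here gives $y_i\leq s_1^2$. Also $\sum_i(s_1^2-y_i)(y_i-s_2^2)^2=0$, since this sum depends only on $d$ and the three moments. So each $y_i$ is $s_1^2$ or $s_2^2$, and $b_2$ fixes the multiplicities. The other state therefore violates (\ref{main1}) whenever $\rho$ does.
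\end{exam}

\begin{exam}\label{ex2}
The factor of two also occurs for PPT states. Let $P_{00},P_{10},P_{11},P_{01}$ be the identity and the Pauli matrices $\mathsf X,\mathsf Y,\mathsf Z$. For $\xi\in\mathbb F_2^4$ put $P_\xi=P_{\xi_1\xi_2}\otimes P_{\xi_3\xi_4}$ and $U_\xi=P_\xi\otimes\overline{P_\xi}$, and let
\[
M=\sum_\xi(-1)^{f(\xi)}U_\xi,\qquad f(\xi)=\xi_1(\xi_2+\xi_3)+\xi_2\xi_4 .
\]
The $U_\xi$ form a representation of $\mathbb F_2^4$, so the eigenvalues of $M$ are Walsh coefficients of $f$. They equal $\pm4$ because $f$ is a nondegenerate quadratic form. Partial transposition replaces $f$ by $f+\xi_1\xi_2+\xi_3\xi_4=\xi_3(\xi_1+\xi_4)+\xi_2\xi_4$, which is again nondegenerate. Hence $\tau=(4I-M)/48$ is a PPT state on $\cH_4\otimes\cH_4$, of the type introduced in \cite{bfp}. Its reduced states are maximally mixed, and its $s_i$ are $1/4$ once and $1/12$ fifteen times.

Fix $1<c<3$. For large $j$ let $k=4^j$ and $v=c(2/3)^j\leq1$. On two copies of $\mathbb C|0\rangle\oplus\cH_k$ define
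\[
\rho=\omega\otimes\omega+\frac v4\Big(\tau^{\otimes j}-\frac{I_k\otimes I_k}{k^2}\Big),\qquad\omega=\frac12|0\rangle\langle0|+\frac{I_k}{2k}.
\]
This is a PPT state, because it is a nonnegative diagonal matrix plus $v\tau^{\otimes j}/4$. Both reduced states equal $\omega$. The second term involves only traceless matrices on $\cH_k$, and these are orthogonal to $\omega$. Therefore
\[
s_1=\Tr\omega^2\to\frac14,\qquad s_2=\frac v{12k},\qquad b_1\to\frac{1+c}4\qquad(j\to\infty),
\]
and (\ref{enh}) is equivalent to $b_1\leq1$, which holds for large $j$. On the other hand $(k+1)s_2\to0$, so the right side of (\ref{main1}) with $\kappa=s_2$ and $t=1$ tends to $1/2$. Theorem \ref{thm1} thus detects PPT entangled states with $b_1$ arbitrarily close to $1/2$.
\end{exam}

\begin{exam}\label{ex3}
Keep the notation of Example \ref{ex2} and fix $\xi_*\neq0$. On $\cH_4\otimes\cH_4$ let
\[
\rho_x=\frac1{16}\Big(I-x\sum_{\xi\neq0,\xi_*}(-1)^{f(\xi)}U_\xi\Big),\qquad0\leq x\leq\frac14 .
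\]
We have $16\rho_x=(1+x)I-xM\pm xU_{\xi_*}\geq(1-4x)I$, and the same bound holds after partial transposition. So $\rho_x$ is a PPT state. Its reduced states are maximally mixed, and $T$ has fourteen singular values $x/3$ and one zero. Hence (\ref{enh}) holds exactly when $x\leq3/14$. At $x=3/14$ we have $a_k=14^{1-k}$, which violates (\ref{m3}) and (\ref{m4}). The violation persists for slightly smaller $x$. So the two moments $a_2$ and $a_4$, which randomized measurements provide \cite{imai}, certify entanglement that both the PPT and the enhanced realignment criteria miss.
\end{exam}

\section{Conclusions}

When the local dimensions are known, the correlation tensor moments detect more entanglement than the trace norm they were introduced to estimate. For the canonical tensor this holds in $d\otimes d$ for all $d\geq3$. The gain is largest when one singular value dominates many small ones, and in that regime our bound is asymptotically tight. For the correlation tensor in $d\otimes d$ it holds exactly when $d\geq4$, and the gain we obtain there is numerically small. The criteria use singular values only, and we do not claim that they dominate tests that use other information about the state, such as the PPT test. It remains open to describe exactly the singular values of separable states, and to complete Theorem \ref{thm4} for $3=d_1<d_2$.

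\begin{thebibliography}{99}
\bibitem{guhne} O. G\"uhne and G. T\'oth, Entanglement detection, Phys. Rep. {\bf 474}, 1 (2009).
\bibitem{PPT} A. Peres, Separability criterion for density matrices, Phys. Rev. Lett. {\bf 77}, 1413 (1996).
\bibitem{chen} K. Chen and L.-A. Wu, A matrix realignment method for recognizing entanglement, Quantum Inf. Comput. {\bf 3}, 193 (2003).
\bibitem{rudolph} O. Rudolph, Further results on the cross norm criterion for separability, Quantum Inf. Process. {\bf 4}, 219 (2005).
\bibitem{dv} J. I. de Vicente, Separability criteria based on the Bloch representation of density matrices, Quantum Inf. Comput. {\bf 7}, 624 (2007).
\bibitem{li} M. Li, J. Wang, S.-M. Fei and X. Li-Jost, Quantum separability criteria for arbitrary-dimensional multipartite states, Phys. Rev. A {\bf 89}, 022325 (2014).
\bibitem{ssc} G. Sarbicki, G. Scala and D. Chru\'sci\'nski, Family of multipartite separability criteria based on a correlation tensor, Phys. Rev. A {\bf 101}, 012341 (2020).
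\bibitem{zzzg} C.-J. Zhang, Y.-S. Zhang, S. Zhang and G.-C. Guo, Entanglement detection beyond the computable cross-norm or realignment criterion, Phys. Rev. A {\bf 77}, 060301(R) (2008).
\bibitem{ssc2} G. Sarbicki, G. Scala and D. Chru\'sci\'nski, Enhanced realignment criterion vs linear entanglement witnesses, J. Phys. A {\bf 53}, 455302 (2020).
\bibitem{elben} A. Elben et al., Mixed-state entanglement from local randomized measurements, Phys. Rev. Lett. {\bf 125}, 200501 (2020).
\bibitem{yu} X.-D. Yu, S. Imai and O. G\"uhne, Optimal entanglement certification from moments of the partial transpose, Phys. Rev. Lett. {\bf 127}, 060504 (2021).
\bibitem{hj} X. Huang and N. Jing, Separability criteria based on the correlation tensor moments for arbitrary dimensional states, arXiv preprint (February 2024).
\bibitem{zjf} T. Zhang, N. Jing and S.-M. Fei, Quantum separability criteria based on realignment moments, Quantum Inf. Process. {\bf 21}, 276 (2022).
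\bibitem{note} X. Huang, X. Zhu, B. Chen, N. Jing and S.-M. Fei, A note on entanglement detection via the generalized realignment moments, arXiv:2602.20763.
\bibitem{imai} S. Imai, N. Wyderka, A. Ketterer and O. G\"uhne, Bound entanglement from randomized measurements, Phys. Rev. Lett. {\bf 126}, 150501 (2021).
\bibitem{wk} N. Wyderka and A. Ketterer, Probing the geometry of correlation matrices with randomized measurements, PRX Quantum {\bf 4}, 020325 (2023); arXiv:2211.09610.
\bibitem{mgn} B. Mallick, A. Gulati and I. Nechita, Optimal entanglement criteria from trace invariants, arXiv:2609.29471.
\bibitem{las} C. Lupo, P. Aniello and A. Scardicchio, Bipartite quantum systems: on the realignment criterion and beyond, J. Phys. A {\bf 41}, 415301 (2008).
\bibitem{lps} C.-K. Li, Y.-T. Poon and N.-S. Sze, A note on the realignment criterion, J. Phys. A {\bf 44}, 315304 (2011).
\bibitem{gittsovich} O. Gittsovich, O. G\"uhne, P. Hyllus and J. Eisert, Unifying several separability conditions using the covariance matrix criterion, Phys. Rev. A {\bf 78}, 052319 (2008).
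\bibitem{hertz} A. Hertz, M. Arnhem, A. Asadian and N. J. Cerf, Realignment separability criterion assisted with filtration for detecting continuous-variable entanglement, arXiv:2104.07510.
\bibitem{ehk} D. E. Evans and R. H{\o}egh-Krohn, Spectral properties of positive maps on $C^*$-algebras, J. London Math. Soc. (2) {\bf 17}, 345 (1978).
\bibitem{sb} R. Sharma and R. Bhandari, Skewness, kurtosis and Newton's inequality, Rocky Mountain J. Math. {\bf 45}, 1639 (2015).
\bibitem{wf} W. K. Wootters and B. D. Fields, Optimal state-determination by mutually unbiased measurements, Ann. Phys. {\bf 191}, 363 (1989).
\bibitem{hassan} A. S. M. Hassan and P. S. Joag, Separability criterion for multipartite quantum states based on the Bloch representation of density matrices, Quantum Inf. Comput. {\bf 8}, 773 (2008).
\bibitem{vt} G. Vidal and R. Tarrach, Robustness of entanglement, Phys. Rev. A {\bf 59}, 141 (1999).
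\bibitem{sam} P. A. Samuelson, How deviant can you be?, J. Amer. Statist. Assoc. {\bf 63}, 1522 (1968).
\bibitem{bfp} F. Benatti, R. Floreanini and M. Piani, Non-decomposable quantum dynamical semigroups and bound entangled states, Open Syst. Inf. Dyn. {\bf 11}, 325 (2004).
\end{thebibliography}
\end{document}
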